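\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mt}{\widetilde M}
\DeclareMathOperator{\Lee}{Lee}

\begin{document}

\title[Lee classes of deformations of l.c.s. manifolds]{Lee classes of deformations of locally conformal symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

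\begin{abstract}
We determine how far the Lee class can move when an exact locally conformal symplectic (l.c.s.) structure is deformed, for two families of closed manifolds. Every fibered face of a closed hyperbolic 3-manifold gives an l.c.s. structure on a circle bundle over it, and the Lee classes of the exact deformations of this structure fill precisely the open cone over the face. For the mapping torus of a pseudo-Anosov map acting on the cosphere bundle, the Lee class can be shrunk along its ray to any value above the logarithm of the dilatation, and to no other value. We also show that l.c.s. mapping tori of contactomorphisms are classified, up to such radial deformations, by their monodromy on the symplectization. The restrictions we find can occur when all Lichnerowicz-Novikov cohomology groups vanish.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a closed 1-form $\theta$ on a manifold $M^{2n}$ write $d_\theta=d+\theta\wedge$. A locally conformal symplectic (l.c.s.) structure on $M$ is a pair $(\om,\theta)$ in which $\om$ is a non-degenerate 2-form with $d_\theta\om=0$. Its Lee class is $[\theta]\in H^1(M,\R)$, and it is called exact if $\om=d_\theta\alpha$ for a 1-form $\alpha$.

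Closed exact l.c.s. manifolds are plentiful. The mapping torus of a co-orientation preserving contactomorphism carries such a structure whenever the Lee class is taken large enough \cite{BK2010}, \cite[Proposition 7.3]{LV}. Eliashberg and Murphy found one on every closed almost symplectic manifold with $b_1>0$ \cite{EM}. Bertelson and Meigniez then proved that the Lee class can be any non-zero class, and that the homotopy class of the non-degenerate form can be prescribed as well \cite{BM}.

Much less is known about telling these structures apart. L\^e and Van\v zura introduced primitive cohomology groups and spectral sequences of l.c.s. manifolds, and used Lichnerowicz-Novikov cohomology to detect a non-trivial contactomorphism through its mapping torus \cite{LV}. By \cite[Section 5]{LV}, the primitive cohomology of an exact structure depends only on $M$ and $[\theta]$. Holomorphic curves on $M$ are hard to use, because there is no bound on their energy \cite{CM}. Chantraine and Murphy distinguished two formally equivalent structures on $S^1\times S^{2n-1}$ with a fixed Lee class \cite{CM}, and rigidity theorems for Hamiltonian l.c.s. diffeomorphisms are proved in \cite{CM}, \cite{BCS}.

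A deformation of exact l.c.s. structures with constant Lee class is trivial up to isotopy and conformal rescaling \cite{Banyaga}, \cite{BK2009}. So the Lee class is the only local parameter, and the first global question is which Lee classes can be reached from a given structure. The analogous question for forms tamed by, or compatible with, a fixed complex structure has been studied by Tsukada \cite{Tsukada} and by Apostolov and Dloussky \cite{AD2018}, \cite{AD2023}. Once the complex structure is dropped, the theorem of Bertelson and Meigniez suggests that only the zero class should be out of reach.

We show that this is not so, and we compute the set of reachable classes in two situations. Let $C$ be the open cone over a fibered face of the Thurston norm ball of a closed hyperbolic 3-manifold $N$, and let $M$ be the unit tangent bundle along the fibers. Then $M$ has a natural exact l.c.s. structure, and
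$$\{\text{Lee classes of its exact deformations}\}=C .$$
The deformations are not required to have any symmetry, and their Lee forms may have zeros. Next let $M$ be the mapping torus of a pseudo-Anosov map with dilatation $\lambda$, acting on the cosphere bundle of a surface. If the Lee class is kept on its ray, then
$$\{\text{periods of the Lee classes of exact deformations}\}=(\log\lambda,\infty).$$
For many pseudo-Anosov maps the second formula holds for arbitrary l.c.s. deformations.

Both proofs begin with one observation. When the Lee class varies, Moser's equation can still be solved on a covering space, and its solution grows at most linearly, so it is complete. The symplectic covering space therefore does not change during a deformation; only the action of the deck group changes. This action has to remain properly discontinuous, and classical results of symplectic topology restrict when that is possible.

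The note is arranged in the following way. Section 2 contains the Moser theorem for a varying Lee class (Theorem \ref{moser}). In section 3 we construct invariant l.c.s. structures on circle bundles and prove an intersection property of Lagrangian tori in their coverings. In section 4 we obtain the fibered cone (Theorem \ref{cone}, Corollary \ref{faces}). In section 5 we determine what an l.c.s. mapping torus remembers about its contactomorphism (Theorem \ref{class}). In section 6 we obtain the dilatation (Theorem \ref{dil}). Section 7 treats elliptic surfaces, Hopf manifolds, and manifolds without Lichnerowicz-Novikov cohomology.

\section{Deformations of exact l.c.s. structures}

In this section we define the Lee set of a deformation class and show that the symplectic covering space is constant on such a class (Theorem \ref{moser}).

Let $M^{2n}$ be closed and connected, with $n\ge 2$. We give the set $\Ee(M)$ of exact l.c.s. structures $(\om,\theta)$ on $M$ the $C^\infty$-topology.

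\begin{definition}
A {\it deformation class} is a connected component $\Dd$ of $\Ee(M)$. Its {\it Lee set} is
$$\Lee(\Dd):=\{[\theta]\mid(\om,\theta)\in\Dd\}\subset H^1(M,\R).$$
An {\it exact deformation} is a smooth path $(\alpha_s,\theta_s)$, $s\in[0,1]$, of pairs of 1-forms such that $\theta_s$ is closed and $\om_s:=d_{\theta_s}\alpha_s$ is non-degenerate.
\end{definition}

\begin{lemma}\label{paths}
Two elements of $\Ee(M)$ belong to the same deformation class if and only if an exact deformation joins them. The primitives at its two ends may be prescribed. Every Lee set is open and connected, and does not contain $0$.
\end{lemma}

\begin{proof}
Let $(d_{\theta'}\alpha',\theta')$ be close to $(d_\theta\alpha,\theta)$. We do not assume that $\alpha'$ is close to $\alpha$. First move $\theta$ linearly to $\theta'$ keeping $\alpha$ fixed, and then move $\alpha$ linearly to $\alpha'$ keeping $\theta'$ fixed. All 2-forms along this path are close to $d_\theta\alpha$, hence non-degenerate. Thus the equivalence classes defined by exact deformations are open and path connected, so they are the components. The same path joins any two primitives of one form.

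The Lee set is open because $\theta$ can be perturbed with $\alpha$ fixed. It is connected because it is a continuous image of $\Dd$. Finally, if $\theta=du$, then $e^ud_\theta\alpha=d(e^u\alpha)$ is an exact symplectic form on a closed manifold, which is impossible.
\end{proof}

Let $(\alpha_s,\theta_s)$ be an exact deformation, and let $\Mt\to M$ be a connected regular covering on which every $\theta_s$ is exact. We denote forms on $M$ and their lifts by the same letters. Choose functions $u_s$ on $\Mt$, smooth in $s$, with $du_s=\theta_s$, and put
\begin{equation}\label{lambda}
\Lambda_s:=e^{u_s}\alpha_s .
\end{equation}
Then $d\Lambda_s=e^{u_s}\om_s$ is symplectic. For a deck transformation $g$ the difference $u_s\circ g-u_s$ is a constant $[\theta_s](g)$, and
\begin{equation}\label{scale}
g^*\Lambda_s=e^{[\theta_s](g)}\Lambda_s .
\end{equation}

\begin{theorem}\label{moser}
There is a smooth family of diffeomorphisms $\Psi_s$ of $\Mt$ such that $\Psi_0=Id$ and $\Psi_s^*\Lambda_s-\Lambda_0$ is exact. It commutes with every deck transformation $g$ for which $[\theta_s](g)$ is independent of $s$.
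\end{theorem}

\begin{proof}
Define vector fields $V_s$ and $Z_s$ on $M$ by $i_{V_s}\om_s=\dot\alpha_s$ and $i_{Z_s}\om_s=\alpha_s$. On $\Mt$ set
$$X_s:=-V_s-\dot u_sZ_s .$$
Then $i_{X_s}d\Lambda_s=-\dot\Lambda_s$. Lift a Riemannian metric from $M$ to a complete metric on $\Mt$, and fix a point $x_0$. The fields $V_s$, $Z_s$ and the form $d\dot u_s=\dot\theta_s$ come from $M$, so they are bounded uniformly in $s$. Hence there is a constant $B$ with
$$|X_s(x)|\le B\,(1+\operatorname{dist}(x_0,x)).$$
By Gronwall's inequality no integral curve leaves all compact sets in finite time, forwards or backwards. So $X_s$ generates diffeomorphisms $\Psi_s$ for $s\in[0,1]$, and
$$\frac{d}{ds}\Psi_s^*\Lambda_s=\Psi_s^*\big(\dot\Lambda_s+i_{X_s}d\Lambda_s+d\,i_{X_s}\Lambda_s\big)=d\,\Psi_s^*(i_{X_s}\Lambda_s).$$
Integration gives the first assertion. If $[\theta_s](g)$ is constant, then $\dot u_s\circ g=\dot u_s$. Thus $g$ preserves $X_s$ and commutes with $\Psi_s$.
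\end{proof}

\begin{remark}
For a constant Lee class $\Psi_s$ descends to $M$, and we recover the exact case of the stability theorems of Banyaga \cite{Banyaga} and Bande and Kotschick \cite{BK2009}. When the Lee class varies, $\Psi_s$ need not descend, and it may move points by unbounded distances.
\end{remark}

\section{Invariant l.c.s. structures on circle bundles}

In this section we attach a deformation class to a fibered cone and a circle bundle (Proposition \ref{inv}). We then describe a symplectic covering space and prove that certain Lagrangian submanifolds in it must intersect (Lemma \ref{meet}).

Let $N$ be a closed connected oriented 3-manifold which fibers over the circle with fiber of genus at least 2. We use the following two results.
\begin{itemize}
\item (Thurston \cite{Thurston}.) The classes in $H^1(N,\R)$ represented by nowhere vanishing closed 1-forms make up the open cones over certain top-dimensional faces of the Thurston norm ball. These disjoint convex cones are called {\it fibered cones}. A primitive integral class in a fibered cone comes from a fibration $N\to\R/\Z$ with connected fiber.
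\item (Laudenbach and Blank \cite{LB}.) Cohomologous nowhere vanishing closed 1-forms on $N$ are isotopic.
\end{itemize}

Let $M\to N$ be a principal $\R/\Z$-bundle. The differential of a connection form $\eta$ is the lift of a closed 2-form $\sigma$ on $N$. Its class $\kappa:=[\sigma]\in H^2(N,\R)$ is the real Euler class, up to sign. For a fibered cone $C$ put
$$C_\kappa:=\{\mu\in C\mid\la\mu\cup\kappa,[N]\ra>0\},$$
and assume that $C_\kappa$ is not empty. Then $\kappa\ne0$, and the Gysin sequence identifies $H^1(M,\R)$ with $H^1(N,\R)$.

\begin{definition}
A {\it positive pair} consists of a connection form $\eta$ and a closed 1-form $\theta$ on $N$ such that $[\theta]\in C$ and $\theta\wedge\sigma>0$.
\end{definition}

For a positive pair we have $(d_\theta\eta)^2=2\,\sigma\wedge\theta\wedge\eta\neq0$. So $(d_\theta\eta,\theta)$ is an exact l.c.s. structure on $M$, invariant under the circle action.

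\begin{proposition}\label{inv}
The Lee classes of positive pairs fill $C_\kappa$. All positive pairs lie in one deformation class, which we denote by $\Dd_C$.
\end{proposition}

\begin{proof}
The Lee class of a positive pair clearly lies in $C_\kappa$. Conversely, let $\theta$ be a nowhere vanishing closed 1-form with class in $C_\kappa$, and let $\sigma_0$ be the curvature of some connection. We need a 1-form $\beta$ on $N$ with $\theta\wedge(\sigma_0+d\beta)>0$.

Suppose there is none. The Hahn-Banach theorem gives a continuous functional $m$ on continuous 3-forms which is positive on positive forms and satisfies
\begin{equation}\label{hb}
m(\theta\wedge\sigma_0)\le0,\qquad m(\theta\wedge d\beta)=0\ \text{ for all }\beta .
\end{equation}
Regard $m$ as a generalized function on $N$. The second condition says that $dm\wedge\theta=0$. Choose a vector field $\xi$ with $\theta(\xi)=1$. Its flow identifies the smallest covering on which $\theta=du$ with $F\times\R$, where $F$ is connected and $u$ is the second coordinate. The lift of $m$ depends only on $u$, and it is invariant under the group $P\ne0$ of periods of $\theta$.

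The flow of $\xi$ therefore acts on $m$ by translations in $u$, through the compact group $\R/\overline P$. It preserves $\theta$ and changes $\sigma_0$ by exact forms. So by (\ref{hb}) it does not change the number $m(\theta\wedge\sigma_0)$. The average of $m$ over $\R/\overline P$ is a positive constant, and we get $\int_N\theta\wedge\sigma_0\le0$. This contradicts $[\theta]\in C_\kappa$ and proves the first assertion.

For fixed $\theta$, the forms $\eta$ that make a positive pair form a convex set. An isotopy of $N$ lifts to bundle automorphisms of $M$, and these take positive pairs to positive pairs. By the theorem of Laudenbach and Blank, the deformation class of a positive pair thus depends only on $[\theta]$. It is locally constant in $[\theta]$, because positivity is an open condition. Since $C_\kappa$ is convex, the second assertion follows.
\end{proof}

Fix a primitive integral class $\mu_0\in C_\kappa$ and a corresponding fibration $t:N\to\R/\Z$ with fiber $\Sigma$. The proof above gives a positive pair $(\eta,dt)$. Put $G:=\pi_1(N)$, and let $G'$ be the intersection of the kernels of all homomorphisms $G\to\R$. Then $G'$ is normal in $G$, and
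$$[\pi_1\Sigma,\pi_1\Sigma]\subset G'\subset\pi_1\Sigma .$$

Let $\Mt$ be the pull back of $M$ to the universal covering of $N$. It is a regular covering of $M$ with deck group $G$, and every closed 1-form on $M$ is exact on it. Choose a hyperbolic metric on $\Sigma$, so that the universal covering of $\Sigma$ is $\HH^2$. Let $\xi$ be the vector field on $N$ with $i_\xi\sigma=0$ and $dt(\xi)=1$. Its horizontal lift preserves $\eta$, and its flow gives
\begin{equation}\label{model}
\Mt=E\times\R,\qquad\Lambda_0=e^t\eta .
\end{equation}
Here $E\to\HH^2$ is a circle bundle with connection $\eta$, whose curvature $\sigma$ is an area form. The group $\pi_1\Sigma$ acts on the factor $E$ and preserves $\Lambda_0$.

For $\gamma\in G'\setminus\{1\}$, let $R_\gamma\subset E\times\{0\}$ be the cylinder lying over the axis of $\gamma$ in $\HH^2$. Set
$$X_\gamma:=\Mt/\la\gamma\ra,\qquad L_\gamma:=R_\gamma/\la\gamma\ra .$$
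Then $L_\gamma$ is an embedded Lagrangian torus in $(X_\gamma,d\Lambda_0)$, and it is a deformation retract of $X_\gamma$. The integral of $\Lambda_0$ over a circle fiber in $L_\gamma$ equals 1.

\begin{lemma}\label{meet}
Suppose that the axes of $\gamma,\delta\in G'\setminus\{1\}$ cross. Let $L\subset X_\gamma$ be an embedded Lagrangian torus whose inclusion is a homotopy equivalence. Assume that $\Lambda_0$ has integral $1$ over a loop in $L$ which is homotopic in $X_\gamma$ to a circle fiber. Then $L$ meets the image of $R_\delta$ in $X_\gamma$.
\end{lemma}

\begin{proof}
Include $\gamma$ in the one-parameter group $\gamma^x$ of translations along its axis. Every orbit of this group meets the axis of $\delta$ exactly once, and transversally. So the annulus $A:=\HH^2/\la\gamma\ra$ has a fibration $x:A\to\R/\Z$ by lines, in which $\{x=0\}$ is the image of the axis of $\delta$.

Integrating $\sigma$ along these lines we find a function $y$ on $A$ with $\sigma=dy\wedge dx$. The map $(x,y)$ embeds $A$ into $\R/\Z\times\R$. The connection $\eta-y\,dx$ over $A$ is flat, and after adding a constant to $y$ it has trivial holonomy. It is then equal to $dz$ for a fiber coordinate $z\in\R/\Z$, and
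$$\Lambda_0=p_x\,dx+p_z\,dz,\qquad p_x:=e^ty,\quad p_z:=e^t .$$
Thus $X_\gamma$ is an open subset of $T^*T^2$, and its projection to $T^2$ is a homotopy equivalence. The image of $R_\delta$ is $X_\gamma\cap\{x=0,\ p_z=1\}$.

By our assumptions, $\Lambda_0|_L$ is cohomologous to the restriction of $b\,dx+dz$ for some $b\in\R$. Translating $L$ by the covector $-(b\,dx+dz)$ gives a closed exact Lagrangian submanifold $L'\subset T^*T^2$.

Suppose the lemma fails. Then $L'$ misses $\{x=0,\ p_z=0\}$. By compactness it misses $\{|x|\le\eps,\ p_z=0\}$ for some $\eps>0$, and $|p_x|<B$ on $L'$ for some $B$. Choose a function $F(x)$ on $\R/\Z$ with $F'>B$ outside $[-\eps,\eps]$. The graph of $dF$ is disjoint from $L'$. Hence $L'-dF$ is a closed embedded exact Lagrangian submanifold of $T^*T^2$ which misses the zero section. By a theorem of Gromov \cite[2.3.B]{Gromov} there is no such submanifold.
\end{proof}

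\begin{remark}
1. The first half of Proposition \ref{inv} is a duality argument in the style of Sullivan \cite{Sullivan}. A similar statement is used by Friedl and Vidussi to construct symplectic forms on circle bundles \cite{FV2012}.

2. The last step of Lemma \ref{meet} is a special case of the intersection theorems of Lalonde and Sikorav for conormal bundles \cite{LS}. The use of periods of Lagrangian tori as invariants of open symplectic manifolds goes back to Sikorav \cite{Sikorav} and Eliashberg \cite{Eliashberg}.
\end{remark}

\section{Lee classes and fibered faces}

In this section we show that the Lee set of $\Dd_C$ cannot leave $C$ (Theorem \ref{cone}). We keep the notation of section 3.

Conjugation by $g\in G$ is an automorphism of $\pi_1\Sigma$. It induces an orientation preserving homeomorphism of the circle $\partial\HH^2$, which takes the fixed points of $\gamma\in\pi_1\Sigma$ to those of $g\gamma g^{-1}$.

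\begin{proposition}\label{wall}
Assume that $g\in G$ fixes at least four points of $\partial\HH^2$ and that $\mu_0(g)>0$. Then $\mu(g)>0$ for every $\mu\in\Lee(\Dd_C)$.
\end{proposition}

\begin{proof}
Four fixed points divide the circle into $g$-invariant open arcs $I_1,\dots,I_4$, numbered cyclically. As a non-trivial normal subgroup of $\pi_1\Sigma$, the group $G'$ has the whole circle as its limit set. By \cite[Theorem 5.3.8]{Beardon} there is $\gamma\in G'$ with fixed points in $I_1$ and $I_3$, and there is $\delta\in G'$ with fixed points in $I_2$ and $I_4$. For every $k$, the fixed points of
$$\gamma_k:=g^k\gamma g^{-k}\in G'$$
again lie in $I_1$ and $I_3$. So the axis of $\gamma_k$ crosses the axis of $\delta$.

The Lee set is connected and contains $\mu_0$. It is therefore enough to exclude $\mu(g)=0$. Suppose that $\mu(g)=0$. By Lemma \ref{paths} there is an exact deformation from $(\eta,dt)$ to a structure with Lee class $\mu$. Apply Theorem \ref{moser} to the covering (\ref{model}), and put
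$$\Psi:=\Psi_1,\qquad\tilde g:=\Psi^{-1}g\Psi .$$
By (\ref{scale}) we have $g^*\Lambda_1=\Lambda_1$, so $\tilde g^*\Lambda_0-\Lambda_0$ is exact on $\Mt$. All Lee classes vanish on $G'$, so $\Psi$ commutes with $G'$ and $\tilde g^k\gamma\tilde g^{-k}=\gamma_k$. Thus $\tilde g^k$ descends to a symplectomorphism $X_\gamma\to X_{\gamma_k}$.

The image of $L_\gamma$ under this map is an embedded Lagrangian torus, and its inclusion in $X_{\gamma_k}$ is a homotopy equivalence. Let $o$ be a circle fiber in $R_\gamma$. The loop $\tilde g^k(o)$ is homotopic to a circle fiber, since $g$ is a bundle automorphism and $\Psi$ is isotopic to the identity. The integral of $\Lambda_0$ over it is 1, since $\tilde g^*\Lambda_0-\Lambda_0$ is exact. So Lemma \ref{meet} applies to this torus and to $\gamma_k,\delta$. As $\tilde g^k(R_\gamma)$ is $\gamma_k$-invariant, we conclude that it meets $R_\delta$. In other words,
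\begin{equation}\label{return}
g^k\big(\Psi(R_\gamma)\big)\cap\Psi(R_\delta)\ne\emptyset\qquad\text{for all }k\in\Z .
\end{equation}

The sets $\Psi(R_\gamma)$ and $\Psi(R_\delta)$ have compact images in $\Mt/G'$. The deck group $G/G'$ acts properly discontinuously on $\Mt/G'$, and $g$ has infinite order in it because $\mu_0(g)\ne0$. This contradicts (\ref{return}).
\end{proof}

From now on let $N$ be hyperbolic. Then $N$ is the mapping torus of a pseudo-Anosov homeomorphism $\phi$ of $\Sigma$. Recall from \cite{FLP} that $\Sigma$ has a flat metric with finitely many cone points, of angles at least $3\pi$, and two orthogonal foliations by straight lines. The map $\phi$ stretches one foliation by the dilatation $\lambda>1$ and contracts the other by $\lambda^{-1}$.

\begin{lemma}\label{four}
If $g\in G$ represents a closed orbit of the suspension flow of $\phi$, then a positive power of $g$ fixes at least four points of $\partial\HH^2$.
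\end{lemma}

\begin{proof}
This is a standard part of Nielsen-Thurston theory, and we recall the argument. Conjugation by $g$ on $\pi_1\Sigma$ is induced by a lift $\tilde\phi$ of a non-zero power of $\phi$, and this lift has a fixed point $w$. At least four half-leaves of the two foliations start at $w$. Some positive power of $\tilde\phi$ preserves each of them and rescales its length. In particular none of them ends at a cone point, so they are geodesic rays for the lifted flat metric. This metric is CAT(0) and equivariantly quasi-isometric to $\HH^2$. Distinct rays from $w$ therefore have distinct end points in $\partial\HH^2$, and the same power of $g$ fixes these points.
\end{proof}

\begin{theorem}\label{cone}
Let $N$ be a closed oriented hyperbolic 3-manifold and $C$ a fibered cone of $N$. Let $M\to N$ be a principal circle bundle with $C_\kappa\neq\emptyset$. Then
$$C_\kappa\subset\Lee(\Dd_C)\subset C .$$
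In particular, $\Lee(\Dd_C)=C$ if $\la\mu\cup\kappa,[N]\ra>0$ for all $\mu\in C$.
\end{theorem}

\begin{proof}
The first inclusion is Proposition \ref{inv}. Let $\mu\in\Lee(\Dd_C)$. By Lemma \ref{four} and Proposition \ref{wall}, the class $\mu$ is positive on every closed orbit of the suspension flow, oriented so that $\mu_0$ is positive on it. Fried proved that there are finitely many closed orbits such that $C$ is exactly the set of classes positive on all of them, see \cite[Expos\'e 14]{FLP} and \cite{Fried}. Hence $\mu\in C$.
\end{proof}

\begin{corollary}\label{faces}
1. Every fibered cone of a closed oriented hyperbolic 3-manifold is the Lee set of a deformation class on the unit tangent bundle along the fibers.

2. On a fixed circle bundle over such a manifold, distinct fibered cones with $C_\kappa\ne\emptyset$ give distinct deformation classes.
\end{corollary}

\begin{proof}
The Euler class of the tangent bundle along the fibers pairs with each $\mu\in C$ to give minus its Thurston norm \cite{Thurston}. So one of the two orientations of the circle action gives $C_\kappa=C$. The second assertion holds because distinct fibered cones are disjoint.
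\end{proof}

\begin{remark}
1. If $b_1(N)\ge2$, then $H^1(M,\R)\setminus\{0\}$ is connected. By \cite[Theorem A]{BM} each of its elements is the Lee class of an exact l.c.s. form homotopic to $d_\theta\eta$ through non-degenerate forms. So the walls of $C$ are not explained by any formal obstruction.

2. For symplectic forms, the relation between 4-manifolds and fibered faces was developed by McMullen and Taubes \cite{MT} and by Friedl and Vidussi \cite{FV2011}, using Seiberg-Witten theory. The only result about holomorphic curves or gauge theory used above is the theorem of Gromov in Lemma \ref{meet}.

3. When $C_\kappa\ne C$, we do not know whether the Lee set is larger than $C_\kappa$. Theorem \ref{cone} also makes no claim about paths through non-exact structures.
\end{remark}

\section{Mapping tori of contactomorphisms}

In this section we classify l.c.s. mapping tori up to deformations which rescale the Lee class (Theorem \ref{class}).

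Suppose that the periods of a Lee form make up the group $c\Z$ with $c>0$. We then call $c$ {\it the period} of the l.c.s. structure.

\begin{definition}
An exact deformation is {\it radial} if its Lee classes lie on one ray. Two closed exact l.c.s. manifolds are {\it radially equivalent} if, after they are identified by a diffeomorphism, a radial deformation joins their structures.
\end{definition}

If $b_1(M)=1$, every exact deformation is radial by Lemma \ref{paths}.

Let $(Y,\eta)$ be a closed connected manifold with a contact form. Its symplectization is $SY:=Y\times\R$ with $\Lambda:=e^t\eta$, and its Liouville flow is $\psi_a(y,t):=(y,t+a)$. A diffeomorphism $\Psi:SY\to SY'$ is an {\it exact symplectomorphism} if $\Psi^*\Lambda'-\Lambda$ is exact. A diffeomorphism $T$ of $SY$ is a {\it $c$-dilation} if $T^*\Lambda-e^c\Lambda$ is exact. Maps of both kinds preserve the upper and the lower end, since only the lower end has finite volume.

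Let $T$ be a $c$-dilation with $c>0$. Let $Z\subset SY$ be a closed connected hypersurface which separates the ends, and assume that $T(Z)$ lies strictly above $Z$. Let $W$ be the compact region between them. Gluing a neighborhood of $Z$ to a neighborhood of $T(Z)$ by $T$ turns $W$ into a closed manifold $M(T,Z)$.

Near $W$ choose functions $j$ and $u$ such that
$$T^*(\Lambda+dj)=e^c(\Lambda+dj)\quad\text{and}\quad u\circ T=u+c\quad\text{near }Z .$$
This is possible because $Z$ and $T(Z)$ are disjoint. The forms $\alpha:=e^{-u}(\Lambda+dj)$ and $\theta:=du$ descend to an exact l.c.s. structure of period $c$ on $M(T,Z)$. Its Lee class is $c$ times the class dual to $Z$.

The choices of $j$ and $u$ form convex sets, and they can be made smoothly in families. For a smooth family of dilations $T_s$, each with positive exponent and each moving $Z$ strictly above itself, the manifolds $M(T_s,Z)$ form a fiber bundle over the interval. Trivializing it, we see that they are all radially equivalent.

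Now let $f$ be a contactomorphism of $Y$ with $f^*\eta=e^h\eta$. Its lift
$$\hat f(y,t):=(f(y),t-h(y))$$
preserves $\Lambda$. Comparing volumes shows that $\max h\ge0$. For $c>\max h$ the {\it l.c.s. mapping torus} of $f$ (cf. \cite{BK2010}, \cite[Section 7]{LV}) is
\begin{equation}\label{torus}
M_{f,c}:=SY/\la\psi_c\hat f\,\ra .
\end{equation}
It equals $M(\psi_c\hat f,Z)$ for any $Z$ which $\psi_c\hat f$ moves strictly above itself, because $W$ is then a fundamental domain. Taking $Z=Y\times\{0\}$ shows that its radial equivalence class is independent of $c$.

\begin{theorem}\label{class}
Let $f$ and $f'$ be co-orientation preserving contactomorphisms of closed connected contact manifolds $Y$ and $Y'$. The following are equivalent.
\begin{enumerate}
\item The l.c.s. mapping tori $M_{f,c}$ and $M_{f',c'}$ are radially equivalent.
\item There is an exact symplectomorphism $\Psi:SY\to SY'$ such that $\Psi^{-1}\hat f'\Psi$ is isotopic to $\hat f$ through exact symplectomorphisms.
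\end{enumerate}
\end{theorem}

\begin{proof}
Write $\psi'_a$ for the Liouville flow of $SY'$, and put $T:=\psi_c\hat f$, $T':=\psi'_{c'}\hat f'$.

Assume (1). There are a radial deformation on $M_{f,c}$, with periods $c_s$, and a diffeomorphism which identifies its end point with $M_{f',c'}$. So $c_1=c'$, and the diffeomorphism lifts to $F:SY\to SY'$ with $FT=T'F$. Choose the functions $u_s$ in (\ref{lambda}) so that $\Lambda_0=\Lambda$ and $\Lambda_1=F^*\Lambda'$.

Let $\Psi_s$ be given by Theorem \ref{moser}. Then $\Psi:=F\Psi_1$ is an exact symplectomorphism, and $\Psi_s^{-1}T\Psi_s$ is a $c_s$-dilation by (\ref{scale}). Hence $\psi_{-c_s}\Psi_s^{-1}T\Psi_s$ is a path of exact symplectomorphisms from $\hat f$ to $\psi_{-c'}\Psi^{-1}\psi'_{c'}\hat f'\Psi$. Continue it by the exact symplectomorphisms
$$\psi_{-a}\Psi^{-1}\psi'_a\hat f'\Psi,$$
with $a$ running from $c'$ to $0$. This path ends at $\Psi^{-1}\hat f'\Psi$, which proves (2).

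Assume (2), and let $S_s$ be the isotopy from $S_0=\hat f$ to $S_1=\Psi^{-1}\hat f'\Psi$. Put $Z:=Y\times\{0\}$. For large $K$ all the hypersurfaces $\psi_KS_s(Z)$ lie above $Z$. So $M_{f,K}$ is radially equivalent to $M(\psi_KS_1,Z)$.

Now put $\chi_b:=\Psi^{-1}\psi'_b\Psi$ and consider the $K$-dilations
$$T_b:=\psi_{K-b}\,\chi_b\,S_1,\qquad0\le b\le K .$$
Since $\Psi$ preserves the ends, there is $b_0$ such that $\chi_bS_1(Z)$ lies above $Z$ for all $b\ge b_0$. Then $T_b(Z)$ lies above $Z$ for $b_0\le b\le K$. For $0\le b\le b_0$ the same holds by compactness, once $K$ is large enough. So $M(\psi_KS_1,Z)$ is radially equivalent to $M(\chi_KS_1,Z)$. The map $\Psi$ identifies the latter with $M(\psi'_K\hat f',\Psi(Z))=M_{f',K}$, and (1) follows.
\end{proof}

\section{Cosphere bundles}

In this section we find the periods of all radial deformations of the mapping torus, when the contactomorphism comes from a pseudo-Anosov map or from an automorphism of a torus (Theorem \ref{dil}).

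Let $Q$ be a closed connected Riemannian manifold of dimension at least 2, and let $Y$ be its unit cosphere bundle. Then $SY$ is $T^*Q$ with the zero section removed, and $e^t=|p|$. A diffeomorphism $f$ of $Q$ induces a contactomorphism of $Y$, which we also call $f$. Its lift $\hat f$ is the usual cotangent lift.

Let $\Pp(f)$ be the set of periods of all l.c.s. manifolds radially equivalent to $M_{f,c}$. It is open, since the Lee form can be rescaled slightly with the primitive fixed. By Theorem \ref{class} it depends neither on the metric nor on the choice of $f$ in its isotopy class. If $\|Df\|\le B$ everywhere, then $|\hat f(p)|\ge|p|/B$, so $h\le\log B$. By (\ref{torus}),
\begin{equation}\label{upper}
(\log B,\infty)\subset\Pp(f).
\end{equation}

For a non-trivial free homotopy class $\gamma$ of loops in $Q$, let $\ell(\gamma)$ be the least length of a loop in $\gamma$. We use the following theorem of Weber \cite[Theorem A]{Weber}, which extends a result of Biran, Polterovich and Salamon \cite{BPS}: {\it if a Hamiltonian $H$ has compact support in the open unit disc bundle of $T^*Q$ and $H\le-\ell(\gamma)$ on the zero section, then $H$ has a 1-periodic orbit whose projection to $Q$ lies in $\gamma$.}

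\begin{proposition}\label{lower}
For every $c\in\Pp(f)$ and every non-trivial $\gamma$ we have
$$c>\limsup_{k\to\infty}\frac1k\log\ell(f^k\gamma).$$
\end{proposition}

\begin{proof}
Take a radial deformation from $M_{f,c_0}$ to a structure of period $c$. Let $\Psi_1$ be the diffeomorphism of $SY$ given by Theorem \ref{moser}. Then
$$T:=\Psi_1^{-1}\psi_{c_0}\hat f\,\Psi_1$$
is a $c$-dilation which is isotopic to $\hat f$. The function $v:=t\circ\Psi_1$ tends to $+\infty$ at the upper end and to $-\infty$ at the lower end. It satisfies $v\circ T\ge v+\eps$, where $\eps=c_0-\max h>0$. Since $v$ is bounded above on $\{|p|\le1\}$ and bounded below on $\{|p|\ge1/2\}$, for all large $k$ we have
\begin{equation}\label{inside}
T^{-k}\{0<|p|\le1\}\subset\{0<|p|<1/2\}.
\end{equation}

Choose a smooth function $\chi$ on $(0,\infty)$ with $\chi=-\ell(\gamma)$ on $(0,1/4]$, $\chi=0$ on $[1,\infty)$ and $0\le\chi'\le2\ell(\gamma)$. Set
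$$H(p):=\chi\big(|T^k(p)|\big).$$
Since $T$ preserves the ends, $H=-\ell(\gamma)$ near the zero section. So $H$ extends smoothly to $T^*Q$, although $T$ need not extend. By (\ref{inside}) its support lies in $\{|p|\le1/2\}$. Weber's theorem gives a 1-periodic orbit $z$ of $H$ in the class $\gamma$. This orbit is not constant, so it lies in $SY$.

The map $T^k$ multiplies the symplectic form by $e^{kc}$. Hence $T^k\circ z$ is a 1-periodic orbit of the Hamiltonian $e^{kc}\chi(|p|)$. Its projection to $Q$ is a closed geodesic of length $e^{kc}\chi'(|p|)$ in the class $f^k\gamma$. Therefore
$$\ell(f^k\gamma)\le2e^{kc}\,\ell(\gamma)$$
for all large $k$. This gives the required inequality with $\ge$ in place of $>$. It is strict because $\Pp(f)$ is open.
\end{proof}

A pseudo-Anosov homeomorphism is not smooth at the cone points, so we need the following lemma before applying (\ref{upper}).

\begin{lemma}\label{smooth}
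Let $\phi$ be a pseudo-Anosov homeomorphism of a closed oriented surface $\Sigma$, with dilatation $\lambda$. For every $\eps>0$ there are a diffeomorphism $f$ isotopic to $\phi$ and a smooth metric on $\Sigma$ with $\|Df\|\le(1+\eps)\lambda$.
\end{lemma}

\begin{proof}
Near each cone point the flat metric is $g_0=dr^2+a^2r^2d\vartheta^2$ for $r\le r_0$, where $a>1$ and $(r,\vartheta)$ are polar coordinates of a smooth chart. Away from the cone points $\phi$ is smooth, and $\|D\phi\|=\lambda$ for $g_0$.

Fix $r_1>0$ with $r_1<\eps r_0/(2+2\eps)$. For every $\tau\in(0,1)$ there is a diffeomorphism $\rho$ of $[0,r_0]$, equal to the identity near $r_0$, with
$$\rho(r)=\tau r\ \text{ for }r\le r_1,\qquad\rho(r)\le r,\qquad\rho'\le1+\eps .$$
Applied to the radial coordinate at each cone point, it defines a diffeomorphism $\rho$ of $\Sigma$. This map is isotopic to the identity and is $(1+\eps)$-Lipschitz for $g_0$.

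Let $D$ be the union of the discs $\{r\le r_1/\lambda\}$, so that $\phi(D)\subset\{r\le r_1\}$. Change $\phi$ inside $D$ to a diffeomorphism $\phi'$ of $\Sigma$. It is isotopic to $\phi$, since the two maps differ only on discs. Change $g_0$ inside $D$ to a smooth metric $g=dr^2+w(r)^2d\vartheta^2$ with $r\le w(r)\le ar$. Then $g\le g_0$. Neither $\phi'$ nor $g$ depends on $\tau$. Put $f:=\rho\circ\phi'$.

For a tangent vector $V$ at a point outside $D$,
$$|Df(V)|_g\le|Df(V)|_{g_0}\le(1+\eps)\lambda|V|_{g_0}=(1+\eps)\lambda|V|_g .$$
A point of $D$ is mapped by $\phi'$ into $\{r\le r_1\}$, where $\rho$ is multiplication by $\tau$. So $\|Df\|_g\le1$ on $D$ if $\tau$ is small enough.
\end{proof}

\begin{theorem}\label{dil}
1. Let $f$ be a diffeomorphism of a closed oriented surface which is isotopic to a pseudo-Anosov map with dilatation $\lambda$. Then $\Pp(f)=(\log\lambda,\infty)$.

2. Let $A\in GL(n,\Z)$, $n\ge2$, act on the torus $T^n$, and let $\lambda$ be its spectral radius. Then $\Pp(A)=(\log\lambda,\infty)$.
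\end{theorem}

\begin{proof}
1. Lemma \ref{smooth} and (\ref{upper}) give $(\log\lambda,\infty)\subset\Pp(f)$. By a theorem of Thurston, $\ell(f^k\gamma)^{1/k}$ tends to $\lambda$ for every essential simple closed curve $\gamma$ \cite[Expos\'e 12]{FLP}. Proposition \ref{lower} gives the opposite inclusion.

2. For every $\eps>0$ there is a Euclidean norm on $\R^n$ with $\|A\|\le\lambda+\eps$. For at least one basis vector $\gamma\in\Z^n$ we have $\limsup|A^k\gamma|^{1/k}=\lambda$. The assertion follows again from (\ref{upper}) and Proposition \ref{lower}.
\end{proof}

\begin{remark}
Van Overschelde described the admissible constants $c$ for one fixed contactomorphism, in terms of Birkhoff averages of its conformal factor \cite{VO}. Polterovich used symplectic homology to bound the growth of the conformal factor of contactomorphisms of cosphere bundles from below, by the growth of their action on the fundamental group \cite{Polterovich}. Proposition \ref{lower} is an l.c.s. counterpart of his inequality. The difference is that the deformed structure is not assumed to be a mapping torus of any contactomorphism.
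\end{remark}

\section{Examples}

In this section we apply our results to three kinds of examples. In the last two, the conclusions hold for arbitrary deformations of l.c.s. structures.

\medskip

Let $Y\to\Sigma$ be a circle bundle of non-zero degree over a closed oriented surface of genus at least 2. Let $\eta$ be a connection whose curvature is an area form. Then $Y\times S^1$ is a non-K\"ahler properly elliptic surface, and $d\eta+dt\wedge\eta$ is the fundamental form of a Vaisman metric on it. Tsukada proved that the Lee classes of the locally conformal K\"ahler metrics on a compact Vaisman manifold form an open half-space \cite{Tsukada}. For these surfaces the restriction does not depend on the complex structure.

\begin{proposition}\label{elliptic}
The deformation class of $(d\eta+dt\wedge\eta,\,dt)$ on $Y\times S^1$ has the half-space $\{\mu\mid\mu(\{pt\}\times S^1)>0\}$ as its Lee set.
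\end{proposition}

\begin{proof}
Take $N=\Sigma\times S^1$ in section 3, oriented by $dt\wedge d\eta$. The half-space is a fibered cone $C$, and $C_\kappa=C$. By Proposition \ref{inv} it is contained in the Lee set. The generator $g$ of $\pi_1(S^1)$ is central in $G$, so it fixes every point of $\partial\HH^2$. Proposition \ref{wall}, which does not require $N$ to be hyperbolic, gives the opposite inclusion.
\end{proof}

\begin{proposition}\label{all}
Let $f$ be as in Theorem \ref{dil}.1. Assume that $1$ is not an eigenvalue of $f^*$ on the first cohomology of the surface, and that the spectral radius $\varrho$ of $f^*$ there is less than $\lambda$. Let $M$ be the l.c.s. mapping torus of $f$, and let $\mu$ be the primitive integral class on the ray of its Lee class. Then the connected component of the given structure in the space of all l.c.s. structures on $M$ has exactly the Lee classes $c\mu$ with $c>\log\lambda$.
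\end{proposition}

\begin{proof}
Let $\Sigma$ be the surface and $Y$ its cosphere bundle. Since $\chi(\Sigma)\ne0$, we have $H^1(Y,\R)=H^1(\Sigma,\R)$, and $H^2(Y,\R)$ is dual to it. The Wang sequence gives $b_1(M)=1$. With twisted coefficients it shows that $H^*(M,d_\theta)=0$ for $[\theta]=c\mu$, unless $e^c$ or $e^{-c}$ is an eigenvalue of $f^*$ on $H^*(Y,\R)$. So every l.c.s. structure with $c>\log\varrho$ is exact.

Let $\Dd$ be the deformation class of the given structure. All exact deformations are radial, so $\Lee(\Dd)=\{c\mu\mid c>\log\lambda\}$ by Theorem \ref{dil}. An l.c.s. structure which is close to an element of $\Dd$, or lies in the closure of $\Dd$, has $c>\log\varrho$. It is therefore exact, and it belongs to $\Dd$ by the proof of Lemma \ref{paths}. Thus $\Dd$ is open and closed in the space of all l.c.s. structures.
\end{proof}

\begin{remark}
1. In genus at least 2, every integral symplectic matrix is induced by a pseudo-Anosov map \cite{Papadopoulos}. Take one which induces $-Id$. Then Proposition \ref{all} applies, and its proof shows that $H^*(M,d_\theta)=0$ for every non-exact $\theta$. So the wall at $c=\log\lambda$ is not visible in Lichnerowicz-Novikov cohomology.

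2. Every l.c.s. structure on $S^1\times S^{2n-1}$, $n\ge2$, has non-zero Lee class and is exact. Chantraine and Murphy distinguished the structures defined by the standard and by an overtwisted contact sphere, for a fixed Lee class, using the fact that the two symplectizations are not symplectomorphic \cite{CM}. By Theorem \ref{class} these structures lie in different components of the space of all l.c.s. structures, whatever their Lee classes are.
\end{remark}

\end{document}
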